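\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\til}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Euc}{\mathrm{Euc}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short proof of bubbling for the Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

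\begin{abstract}
We give a short proof of the theorem of Kelleher and Streets that, in dimensions $n\geq 4$, a sequence of Yang-Mills flows with bounded energy either subconverges without loss of energy or has a nonflat Yang-Mills connection on $S^4$ as a blowup limit. Two applications of the conservation law for the stress-energy tensor replace the analysis of densities and Allard's constancy lemma. The argument produces a bubble at almost every singular point. We also recover the weak compactness theorem and the existence of models for finite time singularities.
\end{abstract}
\maketitle

\section{Introduction}

Let $E\to(M^n,g)$ be a Euclidean vector bundle over a closed Riemannian manifold. A family $\N_t$ of metric connections on $E$ evolves by Yang-Mills flow when
\[
\frac{\del\N_t}{\del t}=-D^*_{\N_t}F_{\N_t}.
\]
The flow decreases the energy $\YM(\N)=\frac12\int_M|F_\N|^2\,dV$. It exists for all time if $n\leq3$ \cite{Rade} or $n=4$ \cite{Waldron1}, and can become singular in finite time if $n\geq5$ \cite{Naito}. Kelleher and Streets \cite{KS,KSc} described the limits of sequences of solutions for $n\geq4$, building on work of Hong and Tian \cite{HT} and on the theory of Lin and Wang \cite{LW1} for harmonic map flow.

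In this paper we give a short proof of their main theorem, that energy is lost in the limit only if a Yang-Mills connection on $S^4$ bubbles off. Its statement depends on their weak compactness theorem (\cite{KS} Theorems 1.1 and 4.1), which we prove along the way. Write $\PP^{n-2}$ for $(n-2)$-dimensional parabolic Hausdorff measure.

\begin{thm}\label{thm:compact}
Let $n\geq4$, and let $\{\N^i_t\}$ be smooth solutions of Yang-Mills flow on $M\times[-1,0]$ with $\sup_i\YM(\N^i_{-1})<\infty$. There are a subsequence and a relatively closed set $\Sigma\subset M\times(-1,0]$, with $\PP^{n-2}(\Sigma)<\infty$, off which the subsequence converges smoothly modulo gauge to a solution $\N^\infty_t$.

If in addition $\N^i_t\to\N_t$ in $L^2(M\times[-1,0])$, as it does when the convergence is weak in $H^{1,2}$, then $\N_t$ is a weak solution, and it is gauge equivalent to $\N^\infty_t$ off $\Sigma$.
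\end{thm}

Say that the sequence \emph{bubbles at $z$} if, along a subsequence, its parabolic rescalings about some points $z_i\to z$ at some scales $\lambda_i\to0$ converge smoothly on $\bR^n\times\bR$, modulo gauge, to the pullback of a nonflat Yang-Mills connection of finite energy on $\bR^4$. By Uhlenbeck's removable singularity theorem \cite{Uhlenbeck}, such a connection extends to a smooth Yang-Mills connection on a bundle over $S^4$. The main theorem (\cite{KS} Theorems 1.3 and 6.1) is contained in the following.

\begin{thm}\label{thm:main}
For the subsequence of Theorem \ref{thm:compact}, precisely one of two cases occurs.
\begin{enumerate}
\item $\PP^{n-2}(\Sigma)>0$, and the sequence bubbles at $\PP^{n-2}$-almost every point of $\Sigma$.
\item $\PP^{n-2}(\Sigma)=0$, and $|F_{\N^i_t}|^2\,dV\,dt\to|F_{\N^\infty_t}|^2\,dV\,dt$ as Radon measures on $M\times[-1,0]$. If $\N^i_t\to\N_t$ in $L^2$, then $F_{\N^i_t}\to F_{\N_t}$ strongly in $L^2$.
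\end{enumerate}
\end{thm}

The wording differs from that of \cite{KS} in two respects. First, strong convergence here means convergence of curvatures. The mode of convergence stated in \cite{KS} was corrected in \cite{KSc}, and strong $H^{1,2}$ convergence in the given gauge can fail: the flat connections $d+\sqrt{-1}\,m^{-1}\cos(mx^1)\,dx^1$ on a torus converge only weakly. Second, our cases exclude each other because (1) asks for bubbles on a set of positive measure. That a single bubble forces a loss of energy is proved neither in \cite{KS} nor here.

The proof in \cite{KS} follows the scheme of \cite{Lin,LW1,Tian,HT}, on which the later bubbling theorem of Waldron \cite{Waldron2} also relies. One constructs an entropy density and shows that it is approximately continuous. One then shows that tangent measures are self-similar, and studies their points of maximal density to find an $(n-4)$-plane; in \cite{Waldron2} the plane comes from Preiss's theorem. Monotonicity about several centers makes the curvature small along the plane. Finally Allard's strong constancy lemma \cite{Allard} carries energy bounds from a four-dimensional slice to its neighbors.

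We replace these steps by one observation, Lemma \ref{lem:inv}. Suppose that the time derivatives tend to zero, and that the tensors $\sum_l\ip{F_{jl},F_{kl}}$ converge to $Q_{jk}\mu$, where $\mu$ is the limiting energy measure. Then $\mu$ is invariant along any constant eigenvector of $Q$ with constant eigenvalue different from $\frac14$. After a blowup at a Lebesgue point $Q$ is constant, and a singular point allows at most $n-4$ invariant directions. Since $Q\geq0$ and $\tr Q=1$, its eigenvalues must be $\frac14,\frac14,\frac14,\frac14,0,\dots,0$. This gives the plane and the smallness of the curvature along it at the same time. We then rescale the smallest cylinder, centered on a good slice, that carries a definite amount of energy. The same observation, with eigenvalue $0$, shows that the new sequence has no singular point, and its limit is the bubble.

The eigenvalue count is due to Ambrosio and Soner \cite{AS}, as a step in their rectifiability criterion, which Lin and Wang \cite{LW3} applied to harmonic map flow. We make the count directly in spacetime and need no rectifiability. The choice of a slice by a maximal inequality is Lin's \cite{Lin}; for the use of full-dimensional balls to select the scale, compare Walpuski \cite{Walpuski}. From the theory of the flow we quote only the Bochner inequality and the derivative estimates under a curvature bound. The stratification theorem of \cite{KS} is neither used nor reproved.

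The argument is local, so it also gives Corollary 1.4 of \cite{KS}. As in the proof given there, the soliton is a limit which may have a singular set.

\begin{cor}\label{cor:main}
Let $n\geq4$, and let $\N_t$ be a smooth solution on $M\times[0,T)$, $T<\infty$, whose curvature is unbounded in every neighborhood of $(x_0,T)$. Then a blowup sequence at this point converges modulo gauge to one of the following.
\begin{enumerate}
\item The pullback of a nonflat Yang-Mills connection on $S^4$.
\item A nonflat soliton, that is, a solution with $D^*F=\frac{x}{2t}\hook F$ on $\bR^n\times(-\infty,0)$. The convergence is smooth off a closed $\PP^{n-2}$-null set, and the energy measures converge to that of the soliton.
\end{enumerate}
\end{cor}

\section{Background}

In this section we fix a local setting which is preserved by rescaling, and record a compactness lemma and a covering lemma.

\subsection{Notation and conventions}

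Write $\N=d+A$ locally, and $\dot A=\del_tA$. In an orthonormal frame the flow is $\dot A_k=\sum_j\N_jF_{jk}$. We set
\[
e=|F|^2=\sum_{j,k}|F_{jk}|^2,\qquad S(v,w)=\ip{v\hook F,w\hook F},\qquad J(v)=4\langle v\hook F,\dot A\rangle.
\]
Thus $S\geq0$, $\tr S=e$ and $|J|\leq4e^{1/2}|\dot A|$. For $z=(x,t)\in\bR^n\times\bR$ let
\[
P_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad P^-_r(z)=B_r(x)\times(t-r^2,t].
\]
Balls are Euclidean, and the center is omitted when it is the origin. Integrals over spacetime are taken against $dV\,dt$ unless another measure is shown. The letters $c,C$ denote positive constants depending only on $n$.

Call a smooth metric on a domain in $\bR^n$ \emph{admissible} if $\|g-g_{\Euc}\|_{C^2}<c_n$. We fix $c_n$ so small that, for an admissible metric on $B_1$, the distance $\rho$ from the origin has smooth square on $B_{3/4}$ and satisfies there
\begin{equation}\label{eq:hess}
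\tfrac12|x|\leq\rho\leq2|x|,\qquad|\N^2\rho^2-2g|\leq C\rho^2.
\end{equation}
The second estimate is Hessian comparison. Admissibility is preserved under magnification. After one rescaling, $M$ is covered by finitely many admissible coordinate balls.

\subsection{Sequences of solutions}

\begin{defn}
Let $X=\Omega\times I$, where $\Omega$ is a ball or $\bR^n$, and $I$ is an interval open on the left. Let $g_i$ be metrics converging in $C^\infty_{\loc}(\Omega)$ to an admissible metric $g$. A \emph{local sequence} on $X$ is a sequence of smooth solutions $\N^i$ for the metrics $g_i$, such that on each compact subset of $X$, for large $i$, the solutions are defined and the measures $\mu_i=e_i\,dV\,dt$ have uniformly bounded mass. Its \emph{singular set} $\Sigma$ consists of the points with no neighborhood $U$ for which $\limsup_i\sup_Ue_i<\infty$.
\end{defn}

If $I$ has a last time, all cylinders are truncated there. The set $\Sigma$ is closed in $X$ by definition. It contains the entropy concentration set of \cite{KS}, since a curvature bound makes the entropy small at small scales. Our bounds on the size of $\Sigma$ therefore hold for that set too.

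The \emph{rescaling} of a solution about $(x_0,t_0)$ at scale $\lambda$ is $\lambda A(x_0+\lambda x,t_0+\lambda^2t)$, which solves the flow for the metric with coefficients $g_{jk}(x_0+\lambda x)$. It multiplies spacetime integrals of $e$ and $S$ by $\lambda^{2-n}$, and those of $|\dot A|^2$ by $\lambda^{4-n}$.

\begin{lemma}\label{lem:smooth}
Suppose that a local sequence has $\Sigma=\varnothing$. Fix $t_0\in I$, and use time-independent gauge transformations to put each $\N^i_{t_0}$ in radial gauge about the center of $\Omega$. Then a subsequence converges in $C^\infty_{\loc}(X)$ to a solution.
\end{lemma}

\begin{proof}
The local derivative estimates (\cite{Weinkove} Theorem 2.2) say that if $|F|\leq K$ on a backward cylinder of small radius $r$, with $K\geq r^{-2}$, then $|\N^kF|\leq C_kK^{1+k/2}$ on the concentric backward cylinder of radius $2^{-k}r$. The constants depend only on the local geometry, so all covariant derivatives of $F_i$ are locally uniformly bounded. With the center at the origin, in the chosen gauge
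\begin{equation}\label{eq:radial}
A_k(x,t)=\int_0^1s\,x^jF_{jk}(sx,t_0)\,ds-\int_{t_0}^t(D^*F)_k(x,t')\,dt'.
\end{equation}
The spatial derivatives of order $m$ of the integrands are controlled by covariant derivatives of $F$ and by derivatives of $A$ of order less than $m$. By induction all spatial derivatives of $A_i$ are locally uniformly bounded. The equation bounds the time derivatives, and Arzel\`a-Ascoli applies.
\end{proof}

A family $\N_t=\N_{\mathrm{ref}}+\Upsilon_t$ on $M\times[-1,0]$ is a \emph{weak solution} if $\Upsilon\in L^1_tL^2_x$, $F\in L^\infty_tL^2_x$, and
\begin{equation}\label{eq:weak}
\int_{M\times[-1,0]}\ip{\Upsilon,\del_t\alpha}-\ip{F,\N\alpha}=0
\end{equation}
for all smooth $\Ad E$-valued one-forms $\alpha$ vanishing at $t=-1,0$. By truncation and mollification, \eqref{eq:weak} then holds for all such $\alpha$ of class $H^{1,2}$ for which the integrand is integrable.

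\subsection{Parabolic Hausdorff measure}

The cylinders $P_r(z)$ are the balls for the distance $\|z-z'\|$, where $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$, and $\PP^{n-2}$ is the associated Hausdorff measure. The next lemma holds in $\bR^m\times\bR$ for every $m\geq0$.

\begin{lemma}\label{lem:cover}
Let $\sigma$ be a finite measure on an open set $U$, and let $a,\delta>0$. Suppose that each $z\in Z$ is the center of a cylinder $P_r(z)\subset U$ with $r\leq\delta$ and $\sigma(P_r(z))\geq ar^{n-2}$. Then $Z$ is covered by cylinders $P_{5r_k}(z_k)$ with $z_k\in Z$, $r_k\leq\delta$ and $\sum_kr_k^{n-2}\leq\sigma(U)/a$.
\end{lemma}

\begin{proof}
Vitali's lemma selects disjoint cylinders whose fivefold enlargements cover $Z$. Add their masses.
\end{proof}

\section{Monotonicity and regularity}

Here we derive two conservation laws and the standard estimates which follow from them. The estimates go back to \cite{Hamilton,CS,HT}, after Struwe's work on harmonic map flow \cite{Struwe}; see also \cite{CCH}. We need only crude versions on cylinders, and include their proofs.

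\subsection{Conservation laws}

\begin{lemma}
A smooth solution satisfies
\begin{align}
\del_te&=\divg J-4|\dot A|^2,\label{eq:energy}\\
\divg(4S-eg)&=J.\label{eq:stress}
\end{align}
\end{lemma}

\begin{proof}
Sum over repeated indices. Since $\del_tF_{jk}=\N_j\dot A_k-\N_k\dot A_j$, we have $\del_te=4\langle F_{jk},\N_j\dot A_k\rangle$, which is \eqref{eq:energy}. The Bianchi identity gives $\N_ke=4\ip{F_{jl},\N_jF_{kl}}$, so $4\N_jS_{jk}=4\langle\dot A_l,F_{kl}\rangle+\N_ke$. This is \eqref{eq:stress}.
\end{proof}

Multiplying \eqref{eq:energy} by $\phi^2$, where $\phi$ has compact support in $X$, and absorbing the term in $J$ gives
\begin{equation}\label{eq:kinetic}
2\int_X\phi^2|\dot A|^2\leq\int_X\left(|\del_t\phi^2|+8|\N\phi|^2\right)e.
\end{equation}

\subsection{Local monotonicity}

In the next two lemmas $r\leq1$, and $\N$ is a smooth solution on the closure of $P^-_r(z)$, $z=(x,t)$, for an admissible metric.

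\begin{lemma}\label{lem:mono}
For $0<s\leq r/2$,
\[
s^{4-n}\int_{B_s(x)}e(\cdot,t)\,dV\leq Cr^{2-n}\int_{P^-_r(z)}e.
\]
\end{lemma}

\begin{proof}
Rescale so that $z=0$ and $r=1$. Let $\phi$ be a cutoff function supported in $P^-_{3/4}$ and equal to $1$ on $P^-_{1/2}$. With constants $\kappa,L>0$ to be chosen, put
\[
\tau=s^2-t,\qquad\beta=\frac1\tau-\kappa,\qquad f=\frac{4-n}{2}\log\tau-\frac{\beta\rho^2}{4}+L\tau,\qquad u=\phi^2\exp f.
\]
Test \eqref{eq:energy} with $u$ and \eqref{eq:stress} with $\N u$, and complete the square. On each time slice this gives
\begin{equation}\label{eq:weighted}
\frac{d}{dt}\int eu+4\int u\,|\dot A+\N\log u\hook F|^2=\int e\,(\del_tu+\Delta u)-4u\ip{S,\N^2\log u}.
\end{equation}
The terms on the right with no derivative of $\phi$ add up to $u\left[e(\del_tf+|\N f|^2)+\ip{eg-4S,\N^2f}\right]$. By \eqref{eq:hess} and $\tr(eg-4S)=(n-4)e$, there is $C_0=C_0(n)$ such that the bracket is at most
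\[
e\left[\frac{n-4}{2\tau}-\frac{\rho^2}{4\tau^2}-L+\frac{\beta^2\rho^2}{4}-\frac{n-4}{2}\beta+C_0\Big(\frac1\tau+\kappa\Big)\rho^2\right].
\]
For $\kappa=2C_0$ all terms containing $\tau$ cancel, and for large $L=L(n)$ the result is nonpositive.

The remaining terms vanish on $P^-_{1/2}$. Outside that cylinder $\exp f$ and its gradient are bounded independently of $s$, and $\phi^2\N^2\log\phi=\phi\N^2\phi-d\phi\otimes d\phi$ is bounded. So the right side of \eqref{eq:weighted} is at most $C\int_{B_1}e\,dV$. Integrate over $-1\leq t\leq0$, and note that $u\geq cs^{4-n}$ on $B_s\times\{0\}$.
\end{proof}

For a solution on the closure of $P_r(z)$ it follows that
\begin{equation}\label{eq:morrey}
s^{2-n}\int_{P_s(z)}e\leq Cr^{2-n}\int_{P_r(z)}e\qquad(0<s\leq r\leq1).
\end{equation}
Indeed, for $s\leq r/4$ apply the lemma with radius $r/2$ to each time slice of $P_s(z)$. For $s>r/4$ the inequality is trivial.

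\subsection{Epsilon-regularity}

\begin{lemma}\label{lem:eps}
There is $\epsilon_0=\epsilon_0(n)>0$ such that $\int_{P^-_r(z)}e\leq\epsilon_0r^{n-2}$ implies $e(z)\leq256\,r^{-4}$.
\end{lemma}

\begin{proof}
Again take $z=0$ and $r=1$, and suppose $e(0)>256$. The maximum of $(\frac12-\|\cdot\|)^4e$ on the closure of $P^-_{1/2}$ then exceeds $16$. Let it be attained at $z_1$, and put $\lambda=e(z_1)^{-1/4}$. Then $2\lambda<\frac12-\|z_1\|$, so $e\leq16\lambda^{-4}$ on $P^-_\lambda(z_1)\subset P^-_{1/2}$. On this cylinder the Bochner inequality $(\del_t-\Delta)e\leq C(1+e^{1/2})e$ (\cite{Weinkove} \S2) gives $(\del_t-\Delta)e\leq C\lambda^{-2}e$. The mean value inequality for subsolutions \cite{Moser}, followed by Lemma \ref{lem:mono} with radii $\lambda$ and $\frac12$ on each time slice, yields
\[
\lambda^{-4}=e(z_1)\leq C\lambda^{-n-2}\int_{P^-_\lambda(z_1)}e\leq C\epsilon_0\lambda^{-4}.
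\]
This is impossible for small $\epsilon_0$.
\end{proof}

From now on $\epsilon=2^{2-n}\epsilon_0$.

\section{Weak compactness and limit measures}

In this section we prove Theorem \ref{thm:compact} and then select the points at which to blow up. By \eqref{eq:kinetic}, every local sequence has a subsequence along which
\begin{equation}\label{eq:limits}
\mu_i\to\mu,\qquad|\dot A_i|^2\,dV\,dt\to\eta,\qquad S_i(\del_j,\del_k)\,dV\,dt\to Q_{jk}\,\mu
\end{equation}
as Radon measures on $X$. Here $Q$ is a Borel field of symmetric forms with $Q\geq0$ and $\tr_gQ=1$. We always pass to such a subsequence.

\subsection{The weak compactness theorem}

By \eqref{eq:morrey}, each compact $K\subset X$ has constants $\Lambda,r_0$ such that
\begin{equation}\label{eq:upper}
\mu(P_r(z))\leq\Lambda r^{n-2}\qquad(z\in K,\ r\leq r_0).
\end{equation}
At singular points there is a matching lower bound,
\begin{equation}\label{eq:lower}
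\mu(P_r(z))\geq\epsilon r^{n-2}\qquad(z\in\Sigma,\ r\leq1,\ P_r(z)\Subset X).
\end{equation}
Otherwise $\mu_i(P_s(z))<\epsilon s^{n-2}$ for some $s<r$ and all large $i$, and Lemma \ref{lem:eps} with radius $s/2$ bounds $e_i$ at every point of $P_{s/2}(z)$. Since a curvature bound near $z$ is incompatible with \eqref{eq:lower}, further subsequences have the same singular set.

\begin{thm}\label{thm:localcompact}
For a local sequence, $\PP^{n-2}(Z)\leq C\mu(Z)$ for all Borel sets $Z\subset\Sigma$. A subsequence converges smoothly modulo gauge on $X\setminus\Sigma$ to a solution $\N^\infty$. If $\PP^{n-2}(\Sigma)=0$, then $\mu=|F_{\N^\infty}|^2\,dV\,dt$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:lower} and Lemma \ref{lem:cover}, applied to $\mu$ on open sets containing $Z$.

Cover $X\setminus\Sigma$ by countably many cylinders contained in it. By Lemma \ref{lem:smooth}, a diagonal subsequence converges smoothly on each of them in time-independent gauges. The transition function between two such gauges satisfies
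\begin{equation}\label{eq:gauge}
dv_i=v_iA_i-A_i'v_i,
\end{equation}
where $A_i,A'_i$ are the two connection forms, so we may assume that the transition functions converge smoothly too. Their limits define a bundle $E_\infty\to X\setminus\Sigma$ carrying a smooth solution $\N^\infty$. Our gauges give local isometries $E\to E_\infty$ which differ by automorphisms tending smoothly to the identity. Average them with a partition of unity and take the orthogonal polar factor. The resulting isometries are defined over any compact set for large $i$, and the images of $\N^i$ converge smoothly to $\N^\infty$.

In particular $\mu=|F_{\N^\infty}|^2\,dV\,dt$ off $\Sigma$. If $\PP^{n-2}(\Sigma)=0$, then $\mu(\Sigma)=0$ by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The energies are bounded uniformly in $i$ and $t$, so the first part is Theorem \ref{thm:localcompact}, with the cylinders taken from finitely many charts.

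Suppose $\N^i\to\N$ in $L^2$. Then $F_i\to F_\N$ as distributions, hence weakly in $L^2$, and $F_\N\in L^\infty_tL^2_x$. For smooth $\alpha$ we have $\N^i\alpha\to\N\alpha$ strongly in $L^2$, so \eqref{eq:weak} passes to the limit.

On one of the cylinders above, let $v_i$ take the given gauge $A_i$ to the gauge $A_i'$ which converges smoothly to $A'$. By \eqref{eq:gauge} the $v_i$ are locally bounded in $H^{1,2}$. A subsequence converges weakly and almost everywhere to a gauge transformation $v$ with $dv=vA-A'v$. Along a diagonal subsequence these limits patch to an isometry $E\to E_\infty$ of class $H^{1,2}_{\loc}$ taking $\N$ to $\N^\infty$. Passing to the limit in $F_i=v_i^{-1}F_{A_i'}v_i$ also shows that
\begin{equation}\label{eq:samenorm}
|F_\N|=|F_{\N^\infty}|\quad\text{almost everywhere},
\end{equation}
which will be used in \S\ref{s:bubble}.
\end{proof}

\subsection{Lebesgue points}

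\begin{lemma}\label{lem:lebesgue}
For a local sequence, $\PP^{n-2}$-almost every $z\in\Sigma$ is an interior point of $X$ at which, as $r\to0$,
\begin{equation}\label{eq:lebesgue}
\eta(P_r(z))=O(r^{n-2}),\qquad\int_{P_r(z)}|Q-Q(z)|\,d\mu=o(r^{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:localcompact} it suffices to treat $\mu$-almost every point of a compact set $K$. Lemma \ref{lem:mono} bounds the energy of time slices locally uniformly, so $\mu$ gives no mass to a final slice. Let $U\Subset X$ be a neighborhood of $K$. For a finite measure $\sigma$ on $U$, Lemma \ref{lem:cover} and \eqref{eq:upper} give
\[
\mu\Big\{z\in K:\limsup_{r\to0}r^{2-n}\sigma(P_r(z))>a\Big\}\leq C\Lambda\,\sigma(U)/a.
\]
Taking $\sigma=\eta$ and $a\to\infty$ proves the first estimate. For the second, take $\sigma=|Q-Q'|\mu$, where $Q'$ is continuous and $\sigma(U)\leq a^2$. Outside a set of measure at most $(C\Lambda+1)a$, both the upper limit above and $|Q-Q'|(z)$ are at most $a$. At such points
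\[
\limsup_{r\to0}r^{2-n}\int_{P_r(z)}|Q-Q(z)|\,d\mu\leq(1+\Lambda)a.
\]
Now let $a\to0$.
\end{proof}

\section{Tangent measures}

We now prove the invariance lemma described in the introduction, and use it to find $n-4$ directions in which the curvature of a blowup sequence tends to zero. Call a local sequence \emph{entire} if $X=\bR^n\times\bR$ and $g=g_{\Euc}$.

\begin{lemma}\label{lem:inv}
If an entire sequence has $\eta=0$, then $\mu$ is invariant under translation in time. If moreover $Q\del_k=q\del_k$ holds $\mu$-almost everywhere, for some $k$ and some constant $q\neq\frac14$, then $\mu$ is invariant under translation along $\del_k$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality $J_i\to0$ in $L^1_{\loc}$. Since $g_i\to g_{\Euc}$ smoothly, the limits of \eqref{eq:energy} and of the $k$th component of \eqref{eq:stress}, as distributions, are $\del_t\mu=0$ and $(4q-1)\del_k\mu=0$.
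\end{proof}

\begin{prop}\label{prop:tangent}
Let $z_0=(x_0,t_0)\in\Sigma$ be as in Lemma \ref{lem:lebesgue}. After a linear change of coordinates, there are rescalings of a subsequence about $z_0$, at scales tending to zero, which form an entire sequence that is singular at the origin and satisfies
\begin{equation}\label{eq:h}
h_i:=|\dot A_i|^2+\sum_{k>4}|\del_k\hook F_i|^2\to0\quad\text{in }L^1_{\loc}.
\end{equation}
\end{prop}

\begin{proof}
Choose linear coordinates in which $g(x_0)=g_{\Euc}$ and $Q(z_0)$ is diagonal, with entries $q_k\geq0$ of sum $1$. This distorts cylinders by a bounded factor, so \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:lebesgue} persist at $z_0$ with other constants. By the first two, the rescalings of $\mu$ about $z_0$ at some scales $r_j\to0$ converge to a Radon measure $\mu^*$ with
\[
\mu^*(P_r)\geq cr^{n-2}\qquad(r>0).
\]
By \eqref{eq:lebesgue}, the rescalings of $Q\mu$ converge to $Q(z_0)\mu^*$. Those of $\eta$ converge to $0$, because they carry the factor $r_j^{4-n}$. Rescale $\N^{i(j)}$ at scale $r_j$, with $i(j)$ increasing sufficiently fast. This gives an entire sequence whose limits in \eqref{eq:limits} are $\mu^*$, $0$ and $Q(z_0)\mu^*$. The lower bound shows that it is singular at the origin.

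Suppose that $m$ of the $q_k$ differ from $\frac14$. By Lemma \ref{lem:inv}, $\mu^*$ is invariant in time and in $m$ spatial directions. For small $r$, translation in these directions produces at least $cr^{-m-2}$ disjoint copies of $P_r$ in $P_1$. Hence $\mu^*(P_1)\geq cr^{n-4-m}$, and letting $r\to0$ shows that $m\leq n-4$. So four of the $q_k$ equal $\frac14$, and the others vanish. Number the coordinates so that $q_k=0$ for $k>4$. Since $S_i(\del_k,\del_k)=|\del_k\hook F_i|^2$, this proves \eqref{eq:h}.
\end{proof}

\section{Bubbling and strong convergence}\label{s:bubble}

In this section we prove the local form of Theorem \ref{thm:main}, and deduce the remaining statements of the introduction.

\begin{thm}\label{thm:bubble}
A local sequence bubbles at $\PP^{n-2}$-almost every point of its singular set.
\end{thm}

\begin{proof}
Fix $z_0$ as in Lemma \ref{lem:lebesgue}, and let $\N^i$ now denote the entire sequence of Proposition \ref{prop:tangent}. It suffices to obtain a bubble by rescaling this sequence about bounded centers, since the composite rescalings have centers tending to $z_0$. Write points of spacetime as $(x,w)$, where $x\in\bR^4$ and $w\in W=\bR^{n-4}\times\bR$.

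\emph{Step 1: the slice.} Let $\sigma_i$ be the projection to $W$ of the measure $h_i\,dV\,dt$ on $P_3$. By \eqref{eq:h} there are $a_i\to0$ with $\sigma_i(W)/a_i\to0$. A cylinder of radius $r$ in $W$ has Lebesgue measure $cr^{n-2}$. By Lemma \ref{lem:cover}, the set of $w\in W$ such that $\sigma_i(P_r(w))\geq a_ir^{n-2}$ for some $r\leq1$ therefore has Lebesgue measure tending to zero. Choose $w_i\to0$ outside this set. For large $i$,
\begin{equation}\label{eq:slice}
\int_{P_r(x,w_i)}h_i\leq a_ir^{n-2}\qquad(|x|\leq1,\ 0<r\leq1).
\end{equation}

\emph{Step 2: the scale.} For $\lambda\in\{\frac12,\frac14,\frac18,\dots\}$, call $(x,\lambda)$ \emph{heavy} for $\N^i$ if
\[
|x|\leq1-\sqrt\lambda\qquad\text{and}\qquad\mu_i(P_\lambda(x,w_i))\geq\frac\epsilon2\lambda^{n-2}.
\]
The origin is singular and $w_i\to0$, so by \eqref{eq:lower} each fixed pair $(0,\lambda)$ is heavy for large $i$. For fixed $i$ the heavy scales are bounded below, since $\N^i$ is smooth. Choose a heavy pair $(x_i,\lambda_i)$ with $\lambda_i$ least. Then $\lambda_i\to0$.

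Rescale $\N^i$ about $(x_i,w_i)$ at scale $\lambda_i$, and mark the rescaled objects with a tilde. By \eqref{eq:morrey} and \eqref{eq:slice} there is $\Lambda$ such that, for every $R$ and all large $i$,
\begin{equation}\label{eq:rescaled}
\til\mu_i(P_1)\geq\frac\epsilon2,\qquad\til\mu_i(P_R)\leq\Lambda R^{n-2},\qquad\int_{P_R}\til h_i\leq a_iR^{n-2}.
\end{equation}
In particular $\til\N^i$ is an entire sequence, and we pass to a subsequence as in \eqref{eq:limits}.

\emph{Step 3: the new sequence has no singular point.} By \eqref{eq:rescaled}, $\til\eta=0$ and $\til Q_{kk}=0$ for $k>4$. As $\til Q\geq0$, this means $\til Q\del_k=0$. By Lemma \ref{lem:inv}, $\til\mu$ is invariant under translation by $W$.

Fix $x\in\bR^4$. For large $i$,
\[
|x_i+\lambda_ix|\leq1-\sqrt{\lambda_i}+\lambda_i|x|\leq1-\sqrt{\lambda_i/2}.
\]
The pair $(x_i+\lambda_ix,\lambda_i/2)$ is not heavy, so $\til\mu_i(P_{1/2}(x,0))<\frac\epsilon2\,2^{2-n}$. Passing to the limit and translating by $W$, we find that
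\[
\til\mu(P_{1/2}(z))\leq\frac\epsilon2\,2^{2-n}\qquad\text{for every }z\in\bR^n\times\bR.
\]
By \eqref{eq:lower}, no point is singular.

\emph{Step 4: the limit.} By Lemma \ref{lem:smooth}, a subsequence converges smoothly in radial gauge to a solution $\til A$ on $\bR^n\times\bR$. By \eqref{eq:rescaled} it is nonflat and independent of time, and $\del_k\hook\til F=0$ for $k>4$. For these $k$, \eqref{eq:radial} gives $\til A_k=0$, and then $\del_k\til A_j=\til F_{kj}=0$. So $\til A$ is the pullback of a Yang-Mills connection on $\bR^4$. Finally, $P_{2R}$ contains the product of $B^4_R$ with a cylinder of radius $R$ in $W$. Thus
\[
cR^{n-2}\int_{B^4_R}|\til F|^2\,dx\leq\Lambda(2R)^{n-2}
\]
for all $R$, and the energy on $\bR^4$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\PP^{n-2}(\Sigma)>0$, apply Theorem \ref{thm:bubble} in each chart. If $\PP^{n-2}(\Sigma)=0$, Theorem \ref{thm:localcompact} gives convergence of the energy measures on $M\times(-1,0]$. No mass collects at $t=-1$, since the energies of time slices are uniformly bounded. If also $\N^i\to\N$ in $L^2$, then $F_i\to F_\N$ weakly in $L^2$, and the norms converge by \eqref{eq:samenorm}. Hence the convergence is strong.
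\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take normal coordinates at $x_0$. After translating and rescaling, $(x_0,T)$ is the origin and the solution is defined on $B_2\times(-4,0)$, with admissible metric. Lemmas \ref{lem:mono} and \ref{lem:eps} give $\Lambda$ such that, for $r\leq\frac12$ and $-1<t<0$,
\[
\int_{B_r}e(\cdot,t)\,dV\leq\Lambda r^{n-4},\qquad\int_{B_r\times(-r^2,0)}e\geq\epsilon r^{n-2}.
\]
Indeed, if the second inequality failed, $e$ would be bounded on $B_{r/2}\times(-r^2/4,0)$. The rescalings about the origin at any scales $\lambda_i\to0$ therefore form a local sequence on $\bR^n\times(-\infty,0)$. Each has mass at least $\epsilon/2$ on $\overline{B_1}\times[-1,-\epsilon/(2\Lambda)]$, so $\mu\neq0$.

If $\PP^{n-2}(\Sigma)>0$, Theorem \ref{thm:bubble} gives case (1). Otherwise Theorem \ref{thm:localcompact} gives a limit $\N^\infty$ with $\mu=|F_{\N^\infty}|^2\,dx\,dt$, which is then nonflat. For the original solution, integrate \eqref{eq:weighted} with $s=0$ over $-1<t<0$. The bound on its right side is unchanged, so
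\[
\int_{B_{1/2}\times(-1/4,0)}|t|^{2-n/2}\exp\Big(\frac{|x|^2}{4t}\Big)\,\Big|\dot A+\Big(\frac1{2t}+\frac\kappa2\Big)x\hook F\Big|^2<\infty.
\]
For each $R$, the part of this integral over $B_{R\lambda_i}\times(-R^2\lambda_i^2,0)$ tends to zero. The integral is invariant under rescaling, except that $\kappa$ becomes $\lambda_i^2\kappa$. Hence $\N^\infty$ satisfies $\dot A+\frac{x}{2t}\hook F=0$ off $\Sigma$, which is the soliton equation.
\end{proof}

\end{document}
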